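\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\tl}{\widetilde}
\newcommand{\fr}{\mathfrak}
\newcommand{\ep}{\varepsilon}
\newcommand{\nm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\sfR}{\mathsf R}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfE}{\mathsf E}
\newcommand{\cI}{\mathcal I}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Mp}{\mathrm{Mp}^c}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

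\title[Twisted convolution on Lie groups]{The exact range of exponents for twisted convolution on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all Lebesgue exponents for which twisted convolution is continuous on a noncompact unimodular Lie group that is simply connected or linear, for an arbitrary multiplier. Only three ranges occur: that of Young's inequality, that of the Kunze--Stein phenomenon, and that of the Weyl product. An explicit criterion, essentially on the Lie algebra, decides between them. This settles the twisted analogue of the $L^p$-conjecture for these groups, and gives a Kunze--Stein phenomenon on solvable groups. The classification fails for connected groups that are not Lie groups.
\end{abstract}

\keywords{Twisted convolution, Weyl product, Young's inequality, Kunze--Stein phenomenon, projective representations}
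\subjclass[2020]{43A15, 22E30, 22D10, 35S05}

\maketitle

\section{Introduction}

This paper is about twisted convolution on Lie groups, of which the Weyl product is the basic example. We determine the Lebesgue exponents in $(0,\infty]$ for which it is continuous.

Let $G$ be a unimodular group and $\sigma$ a multiplier on $G$. The twisted convolution
\[
f_1*_\sigma f_2(x)=\int_G f_1(y)f_2(y^{-1}x)\,\sigma(y,y^{-1}x)\,dy
\]
describes the composition of operators in every projective representation with multiplier $\sigma$. For $G=\R^{2d}$ and the symplectic multiplier, a Fourier transform turns it into the Weyl product. We ask when
\begin{equation}\label{main}
\nm{f_1*_\sigma f_2}{p_0}\lesssim\nm{f_1}{p_1}\nm{f_2}{p_2}
\end{equation}
holds for all bounded $f_1,f_2$ with compact support.

We assume that $G$ is a connected unimodular Lie group, and that
\begin{equation}\label{hyp}
\begin{gathered}
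\text{$G$ has a closed, simply connected, solvable normal subgroup $B$}\\
\text{such that $G/B$ has compact radical.}
\end{gathered}
\end{equation}
This is true if $G$ is simply connected, or semisimple, or has a faithful finite-dimensional representation \cite[Chapter XVIII]{Ho}. If $G$ is not compact, then simple examples show that \eqref{main} requires
\begin{equation}\label{three}
p_1\le p_0,\qquad p_2\le p_0,\qquad 1\le\frac1{p_1}+\frac1{p_2}
\end{equation}
and
\begin{equation}\label{young}
\frac1{p_1}+\frac1{p_2}\le1+\frac1{p_0}.
\end{equation}
Our main result (Theorem \ref{thm:main}) is that there are exactly three possibilities.
\begin{itemize}
\item \emph{Weyl type.} These conditions are also sufficient.
\item \emph{Kunze--Stein type.} They are sufficient, except when \eqref{young} is strict and at least two of the inequalities \eqref{three} are equalities. In that case \eqref{main} fails.
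\item \emph{Young type.} They are sufficient exactly when \eqref{young} is an equality.
\end{itemize}

The type is read off as follows. The multiplier defines a cohomology class of alternating forms on the Lie algebra of $G$, and we restrict these forms to the Lie algebra of $B$. Weyl type means that they are nondegenerate and that $G/B$ is compact. Young type means that one of them has a null vector $X\ne0$ for which $\ad X$ has purely imaginary spectrum, or that $G/\Rad G$ has infinite center. All remaining pairs $(G,\sigma)$ are of Kunze--Stein type.

As a consequence, $L^p(G)$ with $p>1$ is an algebra under $*_\sigma$ if and only if $p\le2$ and $(G,\sigma)$ is of Weyl type. We also obtain
\begin{equation}\label{KS}
\nm{f_1*_\sigma f_2}2\lesssim\nm{f_1}p\nm{f_2}2,\qquad 1\le p<2,
\end{equation}
on solvable groups for which the estimate fails at $p=2$. Without a multiplier, \eqref{KS} is impossible on a noncompact amenable group.

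The Lie hypothesis cannot be removed. For every $p_*\in(1,2)$ we construct a connected locally compact group with a multiplier, for which $L^p$ is an algebra exactly when $1\le p\le p_*$ (Theorem \ref{thm:example}).

Our starting point is the search for the exact exponents for the Weyl product, carried out for Banach modulation spaces in \cite{CTW} and begun for quasi-Banach ones by Chen, Toft and Wahlberg \cite{ChTW}. Here we keep to Lebesgue spaces and let the phase space vary. We do not address the gap left in \cite{ChTW}, nor Lie groups that violate \eqref{hyp}, such as the Heisenberg group with compact center.

Each of the three ranges is classical in a special case. For twisted convolution on $\R^{2d}$ see \cite{Fo,To}. The estimate \eqref{KS} with $\sigma=1$ is due to Kunze and Stein \cite{KS} for $SL(2,\R)$, and to Cowling \cite{Co} for semisimple groups with finite center. Saeki \cite{Sa} proved the $L^p$-conjecture: for $\sigma=1$ and $1<p<\infty$, the space $L^p(G)$ is an algebra only if $G$ is compact. His proof rests on positivity, and the Weyl product shows that the statement is false with a multiplier. The case $p_0=p_1=p_2=2$ belongs to the theory of square integrable representations \cite{MW,An,BV}, and matrix coefficients of individual representations are estimated in \cite{HM,CNT}. To our knowledge the classification, and \eqref{KS} for solvable groups that are not of Weyl type, are new.

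The proofs use Mackey's method \cite{Ma} to split off one Weyl calculus at a time. This is an isometry on $L^2$, but it distorts the other $L^p$ norms. For the sufficient conditions we carry the analytic continuation argument of \cite{KS,Co} through all the steps, with representations on mixed norm spaces (cf.\ \cite{HLM}). For the necessary conditions we show that, after a contraction, the distortion is an explicit weight. The problem then reduces to a group on which there are test functions with no cancellation.

Section \ref{sec:prel} contains notation and the definition of the types, and Section \ref{sec:red} the reduction. The sufficient and the necessary conditions are proved in Sections \ref{sec:suff} and \ref{sec:nec}. The example is constructed in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:prel}

We write $\lesssim$ for an inequality up to a constant, $\asymp$ for two such inequalities, and $p'$ for the conjugate exponent of $p$. Lie algebras are denoted by the corresponding German letters, and $\T$ is the unit circle.

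\subsection{Twisted convolution}
A multiplier is a Borel function $\sigma:G\times G\to\T$ such that $\sigma(1,1)=1$ and
\[
(z,x)(w,y)=(zw\sigma(x,y),xy)
\]
is a group law on $\T\times G$. The resulting group $\tl G$ is a locally compact central extension of $G$ by $\T$. It is a Lie group if $G$ is, and all such extensions arise in this way \cite{Ma}. We call $\tl G$ a \emph{twist} of $G$, and use a tilde for preimages in $\tl G$ and $\tl{\fr g}$.

A \emph{function on $\tl G$} always satisfies $f(zx)=\bar zf(x)$ for $z\in\T$. Its norms are those of $|f|$ on $G$, and it is a \emph{test function} if it is bounded with compact support. Restriction to $\{1\}\times G$ turns
\[
f*g(x)=\int_Gf(y)g(y^{-1}x)\,dy
\]
into $*_\sigma$. We set $f^*(x)=\overline{f(x^{-1})}$. Unitary representations $\pi$ of $\tl G$ always satisfy $\pi(z)=z$, and $\pi(f)=\int_Gf(x)\pi(x)\,dx$. The left regular representation is $\lambda$, so that $\lambda(f)g=f*g$.

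\subsection{The set of exponents}
The following lemma uses a classical argument from \cite{Hor}.

\begin{lemma}\label{lem:elem}
If $G$ is a noncompact connected unimodular Lie group, then \eqref{main} implies \eqref{three} and \eqref{young}.
\end{lemma}

\begin{proof}
Fix test functions with $f*g\ne0$. Take $x_1,\dots,x_N\in\tl G$ such that $x_i^{-1}x_j$ and $x_ix_j^{-1}$ lie outside a large compact set for $i\ne j$. Apply \eqref{main} to the pairs
\[
\Big(\sum\delta_{x_i}*f,\ g\Big),\quad\Big(f,\ \sum g*\delta_{x_i}\Big),\quad\Big(\sum f*\delta_{x_i^{-1}},\ \sum\delta_{x_i}*g\Big).
\]
The product of the last pair equals $Nf*g$ on the support of $f*g$. As $N\to\infty$ we get \eqref{three}.

Next let $\Phi$ be continuous with $\Phi(1)=1$, and let $f$ be its restriction to the ball of radius $\ep$ in $G$. Then $|f*f|\gtrsim\ep^{\dim G}$ on the ball of radius $\ep/3$. As $\ep\to0$ we get \eqref{young}.
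\end{proof}

Conditions \eqref{three} and \eqref{young} force $p_j\ge1$. With $p_3=p_0'$, the estimate \eqref{main} is then equivalent to $|\Lambda(f_1,f_2,f_3)|\lesssim\prod\nm{f_j}{p_j}$, where
\[
\Lambda(f_1,f_2,f_3)=(f_1*f_2,f_3^*)=\iint_{G\times G}f_1(x)f_2(y)f_3((xy)^{-1})\,dxdy.
\]
Let $\sfR(\tl G)\subseteq[0,1]^3$ be the set of $(1/p_1,1/p_2,1/p_3)$ for which this holds. It is convex by interpolation. It is invariant under permutations, since $\Lambda$ is cyclic and $\overline{\Lambda(f_1,f_2,f_3)}=\Lambda(f_3^*,f_2^*,f_1^*)$. By Young's inequality it contains the triangle with vertices $(0,1,1)$, $(1,0,1)$, $(1,1,0)$.

Conditions \eqref{three} and \eqref{young} describe the tetrahedron $\sfT$ spanned by this triangle and $(\frac12,\frac12,\frac12)$. The exceptional exponents for the Kunze--Stein type form three half-open edges of $\sfT$, namely
\[
\sfE=\{\text{permutations of }(1/p,1/p,1/p')\,;\ 1<p\le2\}.
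\]

\subsection{Weyl operators}
We refer to \cite{Fo} for this subsection. Let $V$ be a symplectic space of dimension $2m$, and let $W(v)$, $v\in V$, be the Weyl operators on $L^2(\R^m)$. For a suitable Lebesgue measure on $V$, the map $f\mapsto\int f(v)W(v)\,dv$ is unitary onto the Hilbert--Schmidt operators (Moyal's identity). The unitary operators $U$ with $UW(v)U^{-1}=W(Sv)$ for some $S\in Sp(V)$ form a twist $\Mp$ of $Sp(V)$. We say that $U$ lies over $S$.

For $S\in Sp(V)$ let $\Omega(S)$ be the norm of the $m$th exterior power of $S$, that is, the product of its $m$ largest singular values. Up to constants, $\Omega$ does not depend on the Euclidean structure, and
\[
1\lesssim\Omega(S)\asymp\Omega(S^{-1}),\qquad\Omega(S\oplus S')\asymp\Omega(S)\Omega(S').
\]
It is also submultiplicative. If $\varphi$ is the standard Gaussian and $U$ lies over $S$, then
\begin{equation}\label{gauss}
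\nm{(W(\,\cdot\,)U\varphi,\varphi)}{L^p(V)}\asymp\Omega(S)^{\frac1p-\frac12},\qquad1\le p\le\infty.
\end{equation}
Indeed, $\varphi$ is an eigenvector of the operators over orthogonal symplectic matrices. So we may take $S$ diagonal, and then $m=1$. For $S=\operatorname{diag}(s,1/s)$ with $s\ge1$, the modulus of the function in \eqref{gauss} is a Gaussian of height $\asymp s^{-1/2}$, with widths $\asymp s$ and $\asymp1$.

\subsection{The three types}
Let $Z\in\tl{\fr g}$ satisfy $\exp tZ=e^{it}$. The letter $\xi$ always denotes a linear form on $\tl{\fr g}$ with $\xi(Z)=1$. It defines an alternating form $b_\xi(X,Y)=\xi([X,Y])$ on $\fr g$, where $X$ and $Y$ are lifted arbitrarily. Set
\[
\fr n_\xi=\{X\in\fr b\,;\ b_\xi(X,\fr b)=0\}.
\]

\begin{defn}
Let $G$ be a noncompact connected unimodular Lie group satisfying \eqref{hyp}.
\begin{enumerate}
\item $\tl G$ is of \emph{Weyl type} if $G/B$ is compact and $\fr n_\xi=0$ for every $\xi$.
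\item $\tl G$ is of \emph{Young type} if $G/\Rad G$ has infinite center, or if some $\fr n_\xi$ contains an $X\ne0$ for which $\ad X$ has purely imaginary spectrum.
\item Otherwise $\tl G$ is of \emph{Kunze--Stein type}.
\end{enumerate}
\end{defn}

We use some standard facts on Lie groups \cite{Ho}. Analytic subgroups of $B$ are closed and simply connected. The ideal $[\fr g,\fr b]$ acts nilpotently in every finite-dimensional representation. Finite-dimensional representations of $G/B$ are completely reducible.

\section{Reduction of the phase space}\label{sec:red}

The reduction produces weights, so we allow them from the start. A \emph{system} is a triple $(\tl G,B,\rho)$ with the following properties. The group $G$ is a connected unimodular Lie group, and $B$ is as in \eqref{hyp}. Moreover, $\rho$ is a finite-dimensional symplectic representation of $G$, such that $d\rho$ vanishes on $[\fr g,\fr b]$ and $d\rho(X)$ is semisimple for $X\in\fr b$.

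A system is \emph{degenerate} if some $\fr n_\xi$ is nonzero. It is \emph{elliptic} if some $\fr n_\xi$ contains an $X\ne0$ for which both $\ad X$ and $d\rho(X)$ have purely imaginary spectrum.

\begin{lemma}\label{lem:cases}
Let $\fr a\subseteq[\fr g,\fr b]$ be a minimal nonzero ideal of $\fr g$, and $A=\exp\fr a$. Then $[\fr g,\fr b]$ centralizes $\fr a$. Each $X\in\fr b$ acts semisimply on $\fr a$, with eigenvalues that all have the same real part. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] $\R Z$ has a $G$-invariant complement in $\tl{\fr a}$.
\item[(b)] $\tl{\fr a}$ is abelian, and there is a subspace $\fr q\subseteq\tl{\fr b}$ with $[y,a]=\scal yaZ$ for $y\in\fr q$, $a\in\tl{\fr a}$, where the pairing identifies $\fr q$ with $\fr a^*$.
\item[(c)] $\tl{\fr a}$ is a Heisenberg algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\fr a$ is irreducible, so $[\fr g,\fr b]$ acts trivially on it by Engel's theorem. Hence $X\in\fr b$ acts by an element of the commutant, which is a real division algebra. This gives the first assertions, and shows that $\fr a$ is abelian.

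The form $b_\xi|_{\fr a}$ is independent of $\xi$ and $G$-invariant. So either it is nondegenerate, which is (c), or it is zero. Assume that it is zero, and let $\fr c$ be the centralizer of $\fr a$ in $\fr b$. The bracket maps $\fr c$ onto an invariant subspace of $\fr a^*$. If this subspace is $\fr a^*$, we have (b).

Otherwise $\fr c\supseteq[\fr g,\fr b]$ acts trivially on $\tl{\fr a}$, so the action of $\fr b$ on $\tl{\fr a}$ commutes with $G$. If some $X\in\fr b$ acts nontrivially on $\fr a$, it acts invertibly, and $[X,\tl{\fr a}]$ is an invariant complement. If not, $B$ acts trivially on $\tl{\fr a}$, and (a) follows from complete reducibility.
\end{proof}

In cases (b) and (c), the group $B$ acts transitively on the affine space of complements of $\R Z$ in $\tl{\fr a}$. Fix a complement $\fr a_0$, let $G_\circ$ be its stabilizer in $G$, and put $B_\circ=B\cap G_\circ$. Both groups are connected, since an affine space is simply connected, and $G=BG_\circ$.

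In each of the two cases we now define a twist $\tl H$, a subgroup $B'$ and a symplectic representation $\rho'$ of $H$. We also define an operator-valued function $k_f$ on $\tl H$ for each $f$ on $\tl G$, and a representation $\cI\tau$ of $\tl G$ for each unitary representation $\tau$ of $\tl H$.

\subsection{Case (b)}
Identify $A_0=\exp\fr a_0$ with $\fr a$, and write $e^y=\exp y$. Then
\begin{equation}\label{ccr}
e^yae^{-y}=e^{i\scal ya}a,\qquad y\in\fr q,\ a\in A_0.
\end{equation}
We identify the space of complements with $\fr q$, so that $\fr a_0$ is the origin and $e^y\cdot y'=y+y'$. An element $g\in G_\circ$ acts by the linear map $L(g)$ dual to $\Ad(g^{-1})|_{\fr a}$. Every $x\in\tl G$ can be written uniquely as $e^yg$ with $g\in\tl G_\circ$. The Jacobian $j(x)$ of the action is a character of $G$, and $j(e^y)=1$. Put
\[
\tl H=\tl G_\circ/A_0,\qquad B'=B_\circ/A,\qquad\rho'(g)=L(g)\oplus\Ad(g)|_{\fr a}.
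\]
With $\beta(x,y)=e^{-y}xe^{x^{-1}\cdot y}\in\tl G_\circ$, define
\begin{equation}\label{indb}
\cI\tau(x)u(y)=j(x)^{-1/2}\tau(\beta(x,y))\,u(x^{-1}\cdot y)
\end{equation}
on vector-valued $L^2(\fr q)$. Let $k_f(h)$ be the operator on $L^2(\fr q)$ with kernel
\[
k_f(h;y,y')=j(h)^{-1/2}\int_{A_0}f(e^yhae^{-y'})\,da.
\]

\subsection{Case (c)}
Now $G=A\rtimes G_\circ$. Put $H=G_\circ$ and $B'=B_\circ$, and let $\rho'$ be the action of $H$ on the symplectic space $\fr a_0$. We write $v$ also for $\exp v$, $v\in\fr a_0$.

Let $\tl H$ be the group of pairs $(g,U)\in\tl G_\circ\times\Mp$ with $U$ over $\rho'(g)$, modulo the pairs $(z,z)$, $z\in\T$. It is a twist of $H$ by means of $z\mapsto[z,1]$. Define
\begin{equation}\label{indc}
\cI\tau(vg)=W(v)U\otimes\tau([g,U]),\qquad k_f([g,U])=\int_{\fr a_0}f(vg)W(v)U\,dv.
\end{equation}
The first expression does not depend on the choice of $U$, and the second does not depend on the representative $(g,U)$.

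\subsection{Properties of the reduction}
Since $\rho$ is trivial on $A$, it defines a representation of $H$.

\begin{lemma}\label{lem:red}
In cases {\rm(b)} and {\rm(c)} the following is true.
\begin{enumerate}
\item $(\tl H,B',\rho\oplus\rho')$ is a system, with $\dim H<\dim G$ and $H/B'\simeq G/B$. It is degenerate, or elliptic, if and only if $(\tl G,B,\rho)$ is.
\item For suitable Haar measures, $f\mapsto k_f$ is unitary from $L^2(\tl G)$ onto $L^2(\tl H;\HS)$. It respects convolution and involution, and
\begin{equation}\label{kernel}
\cI\tau(f)=\int_Hk_f(h)\otimes\tau(h)\,dh.
\end{equation}
The same holds with $B$ and $B'$ in place of $G$ and $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The eigenvalues of $\Ad g$ on $\fr g$, for $g\in G_\circ$, are those on $\fr h$ together with those of $\rho'(g)$. As $\det\rho'(g)=1$, the group $H$ is unimodular. The other properties of a system follow from Lemma \ref{lem:cases} and $G=BG_\circ$.

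After conjugation by an element of $B$, any $\xi$ vanishes on $\fr a_0$. Then $\fr b_\circ$ is the $b_\xi$-orthogonal of $\fr a$ in $\fr b$, and $\fr a\cap\fr n_\xi=0$. The form $\xi$ induces a form $\xi'$ on $\tl{\fr h}$, and every $\xi'$ is obtained in this way. In case (c) we use here that $\tl{\fr h}\simeq\tl{\fr g}_\circ$, because the Lie algebra of $\Mp$ splits.

The null space of $b_\xi|_{\fr b_\circ}$ is $\fr n_\xi\oplus\fr a$ in case (b) and $\fr n_\xi$ in case (c). So the map $\fr b_\circ\to\fr b'$ takes $\fr n_\xi$ isomorphically onto $\fr n_{\xi'}$. Together with the above description of eigenvalues, this proves (1).

(2) In case (c) the claims follow from Moyal's identity and \eqref{indc}.

In case (b), let $da$ and $dy$ be dual Lebesgue measures. Haar measure on $G$ is $j(h)^{-1}dy\,dh\,da$ in the coordinates $x=e^yha$. By unimodularity it is $dh\,da\,dy'$ in the coordinates $x=e^yhae^{-y'}$ with $y$ fixed. The latter coordinates give \eqref{kernel}, read as an identity between integral kernels. By \eqref{ccr},
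\begin{equation}\label{partial}
k_f(h;y,y')=j(h)^{-1/2}\hat f(e^yhe^{-y'},y'),
\end{equation}
where $\hat f(x,y')=\int f(xa)e^{-i\scal{y'}a}da$. The left Haar measure $j(h)^{-1}dy\,dh$ on $G/A$ is right invariant under $e^{-y'}$, since $j(e^{y'})=1$. Hence unitarity follows from Plancherel's theorem on $A_0$.

Substitution in the definition of $k_f$ gives
\[
k_{\lambda(x)g}=\cI\lambda(x)k_g,\qquad k_{f^*}(h;y,y')=\overline{k_f(h^{-1};y',y)}.
\]
The first identity and \eqref{kernel} give $k_{f*g}=k_f*k_g$. All these computations apply to $B$, which is unimodular and contains $A$ and the elements $e^y$.
\end{proof}

We start from $(\tl G_0,B_0,\rho_0)=(\tl G,B,0)$, where $0$ is the representation on the zero space, and reduce as long as possible. This gives systems $(\tl G_n,B_n,\rho_n)$, $0\le n\le s$.

Let $J$ be the set of those $n<s$ for which the step from $G_n$ to $G_{n+1}$ is of kind (b). For $n\in J$ let $\fr q_n$ and $j_n$ be the corresponding space and character. A character is trivial on the groups $A$ that are removed, so $j_n$ defines a character of each $G_k$ with $k\ge n$. Let $\ell_n$ be the differential of $\log j_n$ on $\fr b_s$.

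\begin{prop}\label{prop:end}
One of the following holds.
\begin{enumerate}
\item Case {\rm(a)} occurs for $G_s$. Then $(\tl G,B,0)$ is elliptic.
\item $[\fr g_s,\fr b_s]=0$. Then the space $\fr n=\fr n_\xi\subseteq\fr b_s$ does not depend on $\xi$, and $\tl{\fr n}$ is central in $\tl{\fr g}_s$. The system $(\tl G,B,0)$ is degenerate if and only if $\fr n\ne0$. It is elliptic if and only if the forms $\ell_n$, $n\in J$, have a common nonzero zero in $\fr n$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:red} we may test both properties on the last system. In case (a), take $\xi$ vanishing on the invariant complement. Then $\fr a\subseteq\fr n_\xi$, and each $X\in\fr a$ has $\ad X$ nilpotent and $d\rho_s(X)=0$.

Suppose $[\fr g_s,\fr b_s]=0$. The group $G_s$ acts on $\tl{\fr n}$ unipotently and through $G_s/B_s$, hence trivially. Let $X\in\fr n$, so that $\ad X=0$. By Lemma \ref{lem:cases}, a step $n\in J$ contributes to $d\rho_s(X)$ eigenvalues with real parts $\pm\ell_n(X)/\dim\fr q_n$. A step of kind (c) contributes eigenvalues with equal real parts and sum zero, and these are imaginary.
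\end{proof}

\section{Sufficient conditions}\label{sec:suff}

\begin{thm}\label{thm:suff}
If $\tl G$ is of Kunze--Stein type, then $\sfR(\tl G)\supseteq\sfT\setminus\sfE$. If it is of Weyl type, then $\sfR(\tl G)\supseteq\sfT$.
\end{thm}

The main part of the proof is an estimate on the solvable group $B$.

\begin{prop}\label{prop:solv}
If $(\tl G,B,0)$ is not elliptic and $1\le p<2$, then
\begin{equation}\label{KSp}
\nm{f*g}2\lesssim\nm fp\nm g2
\end{equation}
on $\tl B$. If the system is not degenerate, then \eqref{KSp} holds also for $p=2$.
\end{prop}

\begin{proof}
\emph{A Plancherel formula.} By Proposition \ref{prop:end} we can choose $I\subseteq J$ such that the $\ell_n$, $n\in I$, restrict to a basis of $\fr n^*$. Their common kernel $V$ is a complement of $\fr n$ in $\fr b_s$. So $\tl B_s$ is the direct product of the Heisenberg group $\tl V$ and a vector group. Extend the Schr\"odinger representation of $\tl V$ trivially to $\tl B_s$, and multiply it by $\prod_{n\in I}j_n^{it_n}$, where $t\in\R^I$. Let $\tau_t$ be the representation of $\tl B$ obtained from this one by applying $\cI$ $s$ times. Then
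\begin{equation}\label{planch}
\int_{\R^I}\nm{\tau_t(f)}\HS^2\,dt=c\nm f2^2.
\end{equation}
Indeed, on $\tl B_s$ such a formula follows from the identities of Moyal and Plancherel. It passes through each step by Lemma \ref{lem:red}\,(2).

Since $\tau_t(f*g)=\tau_t(f)\tau_t(g)$, it suffices to prove
\begin{equation}\label{goal}
\sup_t\Vert\tau_t(f)\Vert\lesssim\nm fp.
\end{equation}
If the system is not degenerate then $I$ is empty, and \eqref{planch} gives \eqref{goal} for $p=2$. Since \eqref{goal} is clear for $p=1$, we may assume that $I\ne\emptyset$ and $1<p<2$.

\emph{An analytic family.} The representation $\tau_t$ acts on $L^2(Y;\mathcal H)$, where $Y=\prod_{n\in J}\fr q_n$. The Hilbert space $\mathcal H$ collects the factors coming from $V$ and from the steps of kind (c).

For $x\in\tl B$ and $y\in Y$ define $x_n\in\tl B_n$ recursively. Let $x_0=x$. If $n\in J$, let $x_{n+1}$ be the class of $\beta(x_n,y_n)$. If $n\notin J$ and $x_n=vg$, let $x_{n+1}=[g,U]$, with $U$ chosen measurably. For $n\in J$ put
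\[
y_n'=x_n^{-1}\cdot y_n,\qquad\delta_n=j_n(x_n).
\]
Note that $x_n$ and $\delta_n$ depend only on $x$ and on the $y_k$ with $k<n$. Moreover, $y_n\mapsto y_n'$ is affine with Jacobian $\delta_n^{-1}$. By \eqref{indb} and \eqref{indc},
\[
\tau_t(x)u(y)=\prod_{n\in J}\delta_n^{-1/2}\prod_{n\in I}j_n(x_s)^{it_n}\,U(x,y)u(y'),
\]
where $U(x,y)$ is unitary on $\mathcal H$ and independent of $t$. The definition of $\beta$ gives
\[
j_n(x_s)=\delta_n\frac{m_n(y')}{m_n(y)},\qquad m_n(y)=\prod_{k\in J,\,k>n}j_n(e^{y_k}).
\]
Hence multiplication by $\prod m_n^{it_n}$ is a unitary equivalence between $\tau_t$ and $\pi_{it}$, where
\[
\pi_z(x)u(y)=\prod_{n\in J}\delta_n^{z_n-1/2}\,U(x,y)u(y').
\]
Here $z\in\mathbf C^I$, and $z_n=0$ for $n\in J\setminus I$.

Suppose $|\re z_n|\le1/4$ for all $n$, and let $1/r_n=1/2-\re z_n$. Consider the mixed norm with exponent $r_n$ in $y_n$, the variable with the largest index being integrated first. Changing one variable at a time, we see that $\pi_z(x)$ preserves this norm.

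\emph{Interpolation.} Let $u$ be a unit vector in $L^2(Y;\mathcal H)$. Let $N_n$ be its $L^2$ norm with respect to the variables $y_k$, $k>n$, and let $\nu_n=N_n/N_{n-1}$, with $0/0=0$. Then $|u|=\prod_{n\in J}\nu_n$ and $\int\nu_n^2\,dy_n\le1$. Define $\mu_n$ in the same way from a second unit vector $v$, and put
\[
u_z=u\prod_{n\in I}\nu_n^{-2z_n},\qquad v_z=v\prod_{n\in I}\mu_n^{2\bar z_n}
\]
on the sets where $u\ne0$ and $v\neq 0$, respectively, and zero elsewhere. Then $|u_z|=\prod\nu_n^{2/r_n}$ and $|v_z|=\prod\mu_n^{2/r_n'}$. So these functions have norm at most one in the mixed norm space and in its dual. By H\"older's inequality,
\[
\Psi_f(z)=\int_Bf(x)(\pi_z(x)u_z,v_z)\,dx
\]
satisfies $|\Psi_f(z)|\le\nm f1$ on the tube $|\re z_n|\le1/4$. The function $\Psi_f$ is continuous on the tube and holomorphic inside. Indeed, the integrand in $(x,y)$ is entire in $z$, and it is dominated by the sum of its moduli at the vertices of $[-\frac14,\frac14]^I$.

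For real $t$, the functions $u_{it}$ and $v_{it}$ are unit vectors in $L^2$. So \eqref{planch} gives
\[
\nm{\Psi_f(i\,\cdot\,)}{L^2(\R^I)}\lesssim\nm f2.
\]
Fix $\eta\in[-\frac14,\frac14]^I$, and apply Stein's interpolation theorem \cite{St} to the operators $f\mapsto\Psi_f(w\eta+i\,\cdot\,)$, $0\le\re w\le1$. They are bounded on $L^2$ when $\re w=0$, and from $L^1$ to $L^\infty$ when $\re w=1$. With $\theta=2/p-1>0$ we get
\[
\nm{\Psi_f(\theta\eta+i\,\cdot\,)}{L^{p'}(\R^I)}\lesssim\nm fp,
\]
uniformly in $\eta$, $u$ and $v$.

The mean value property on the polydisc with center $it$ and radius $\theta/4$ now gives $|\Psi_f(it)|\lesssim\nm fp$. For fixed $t$, the vectors $u_{it}$ and $v_{it}$ run through all unit vectors, because $\nu_n$ and $\mu_n$ depend only on $|u|$ and $|v|$. This proves \eqref{goal}.
\end{proof}

The passage from $B$ to $G$ is a form of Herz's majorization principle \cite{He}.

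\begin{lemma}\label{lem:herz}
Let $N$ be a closed normal subgroup of $G$, with $G$ and $G/N$ unimodular. If \eqref{KSp} holds on $\tl N$, and for ordinary convolution on $G/N$, then it holds on $\tl G$.
\end{lemma}

\begin{proof}
Conjugation by $G$ preserves Haar measure on $N$. Put $f_y(c)=f(yc)$ and $g^w(c)=g(cw)$ for $c\in\tl N$. With $w=y^{-1}x$ we have
\[
f*g(xb)=\int_{G/N}(f_y*g^w)(wbw^{-1})\,dy,\qquad b\in\tl N.
\]
By Minkowski's inequality, $\nm{(f*g)_x}{L^2(N)}$ is bounded by a constant times the convolution on $G/N$ of $y\mapsto\nm{f_y}{L^p(N)}$ and $y\mapsto\nm{g_y}{L^2(N)}$. Now take the norm in $L^2(G/N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Suppose $\tl G$ is of Weyl type. Then \eqref{KSp} holds with $p=2$ on $\tl B$ and on the compact group $G/B$, hence on $\tl G$. So $\sfR(\tl G)$ contains the vertices of $\sfT$.

Suppose $\tl G$ is of Kunze--Stein type, and let $1\le p<2$. Cowling's theorem \cite{Co} states that \eqref{KSp} holds for ordinary convolution on a connected semisimple Lie group with finite center. It therefore holds on $G/\Rad G$. By Lemma \ref{lem:herz} it holds on $G/B$, whose radical is compact. By Proposition \ref{prop:solv} and Lemma \ref{lem:herz} it holds on $\tl G$.

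Thus $\sfR(\tl G)$ contains the permutations of $(1/p,1/2,1/2)$ for $1\le p<2$. The convex hull of these points and Young's triangle is $\sfT\setminus\sfE$.
\end{proof}

\begin{rem}
Let $q$ be a real quadratic form on $\R^{2d}$, with Weyl operator $q^w$ and Hamilton flow $e^{tF}$. Let $G=\R^{2d}\rtimes\R$ be defined by this flow, with the symplectic multiplier. Each $\fr n_\xi$ is a line, spanned by an $X$ for which $\ad X$ has the eigenvalues of $F$ together with $0$. So $\tl G$ is of Kunze--Stein type if $F$ has an eigenvalue off the imaginary axis, and of Young type otherwise.

Since $\tl G$ is amenable, $\Vert\pi(f)\Vert\le\Vert\lambda(f)\Vert$ for every unitary representation $\pi$. In the first case, duality thus gives the following bound for the short-time Fourier transform:
\[
\int_\R\nm{V_g(e^{-itq^w}f)}{L^r(\R^{2d})}^r\,dt\lesssim\nm f2^r\nm g2^r,\qquad2<r<\infty.
\]
For $g\in\mathcal S$ this is a global Strichartz estimate in the modulation space $M^r$. Here it holds uniformly over all windows in $L^2$.
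\end{rem}

\section{Necessary conditions}\label{sec:nec}

For a system $(\tl G,B,\rho)$ write $\Omega(x)=\Omega(\rho(x))$. Let $\sfR(\tl G,\rho)$ be the set of $(1/p_1,1/p_2,1/p_3)\in[0,1]^3$ for which
\begin{equation}\label{weighted}
|\Lambda(f_1,f_2,f_3)|\lesssim\prod_{j=1}^3\nm{f_j\,\Omega^{1/p_j-1/2}}{p_j}
\end{equation}
for all test functions. Thus $\sfR(\tl G,0)=\sfR(\tl G)$. By regularization it suffices to use smooth test functions. By truncation, \eqref{weighted} extends to $L^1\cap L^\infty$.

\begin{lemma}\label{lem:contract}
In cases {\rm(b)} and {\rm(c)}, $\sfR(\tl G,\rho)\subseteq\sfR(\tl H,\rho\oplus\rho')$.
\end{lemma}

\begin{proof}
Let $P$ be an orthogonal projection of rank one. To a smooth test function $F$ on $\tl H$ we associate the function $f$ on $\tl G$ with $k_f=FP$. By Lemma \ref{lem:red}\,(2),
\[
\Lambda(f_1,f_2,f_3)=\Lambda(F_1,F_2,F_3).
\]
It remains to compute the norms of $f$. Recall that $\rho$ is trivial on $A$.

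In case (c), let $P$ be the projection onto the Gaussian $\varphi$. Moyal's identity gives
\[
f(vg)=F([g,U])\,\overline{(W(v)U\varphi,\varphi)},
\]
and the claim follows from \eqref{gauss}.

In case (b), let $\phi\in C_c^\infty(\fr q)$ be real with $\nm\phi2=1$. Let $P$ be the projection onto $\phi(\,\cdot\,/\ep)$, where $0<\ep\le1$, and call the resulting function $f_\ep$. Fourier inversion in \eqref{partial} gives, for $g\in\tl G_\circ$ and $a\in A_0\simeq\fr a$,
\begin{multline*}
f_\ep\big(e^{\ep y}g\,(a/\ep)\big)=j(g)^{1/2}\int_{\fr q}\phi(y+L(g)y')\,\phi(y')\\
\times F\big(e^{-\ep(y+L(g)y')}e^{\ep y}ge^{\ep y'}\big)\,e^{i\scal{y'}a}\,dy'.
\end{multline*}
On the support of the integrand, $y'$ and $y+L(g)y'$ are bounded. So is $L(g)$, since it is the linear part of the argument of $F$. Hence $y$, and then the class $h\in H$ of $g$, stay in compact sets independent of $\ep$.

We choose the representatives $g$ in a compact set. Integration by parts shows that the right-hand side is $O((1+|a|)^{-N})$ for every $N$, uniformly in $\ep$. As $\ep\to0$ it converges uniformly to the same expression with $F(g)$ in place of the factor $F(\cdots)$.

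The measure $j(h)^{-1}dy\,dh\,da$ is invariant under $(y,a)\mapsto(\ep y,a/\ep)$. After the substitution $y\mapsto L(h)y$, we obtain for $1\le p\le\infty$
\[
\lim_{\ep\to0}\nm{f_\ep\,\Omega^{1/p-1/2}}p=\nm{F\,\Omega^{1/p-1/2}\,\omega_p}p,
\]
where
\[
\omega_p(h)=\nm{(W(\,\cdot\,)U_h\phi,\phi)}p,\qquad U_h\phi=j(h)^{1/2}\phi(L(h)\,\cdot\,).
\]
So \eqref{weighted} holds on $\tl H$ with the additional weights $\omega_{p_j}$, and with a constant independent of $\phi$.

Finally let $\phi$ tend to the Gaussian in $\mathcal S$. The weights $\omega_p$ converge locally uniformly. Since $U_h$ lies over $\rho'(h)^{-1}$, the claim follows from \eqref{gauss}.
\end{proof}

The next two lemmas give test functions for which the integrand of $\Lambda$ has almost constant argument.

\begin{lemma}\label{lem:flat}
Suppose $\tl G$ has a closed normal subgroup $D$, isomorphic to $\Z$ or to some $\R^m$ with $m\ge1$, such that $D\cap\T=\{1\}$ and $\Omega$ is bounded on $D$. Then \eqref{weighted} implies $\sum1/p_j\ge2$.
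\end{lemma}

\begin{proof}
Let $\Phi$ be a bounded continuous $D$-invariant function on $\tl G$ with $\Phi(1)=1$. We regard $D$ also as a subgroup of $G$. There is a compact neighborhood $K$ of $1$ in $G$ such that
\[
\re\big(\Phi(x)\Phi(y)\Phi((xy)^{-1})\big)\ge1/2,\qquad x,y\in KD.
\]
Let $D_R$ be the ball of radius $R\ge1$ in $D$, and put $E=KD_R$. Then $EE\subseteq K^2D_{CR}$, so $|E|\asymp|EE|\asymp R^m$, with $m=1$ if $D\simeq\Z$. Moreover, $\Omega\asymp1$ on $K^2D$.

Take $f_1=f_2=\Phi1_E$ and $f_3=\Phi1_{(EE)^{-1}}$. Then \eqref{weighted} gives $R^{2m}\lesssim R^{m\sum1/p_j}$, and we let $R\to\infty$.
\end{proof}

Suppose now that $[\fr g,\fr b]=0$, and let $\fr s$ be a Levi subalgebra of $\tl{\fr g}$. It acts trivially on $\R Z$, on $\fr b$ and on the radical of $\fr g/\fr b$. Hence it centralizes the radical of $\tl{\fr g}$.

\begin{lemma}\label{lem:edge}
Suppose $[\fr g,\fr b]=0$, and that $\fr n\ne0$ or $G/B$ is not compact. Then $(1/p,1/p,1/p')\notin\sfR(\tl G,\rho)$ for $1<p\le2$.
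\end{lemma}

\begin{proof}
If $\fr n\ne0$, let $X$ be a lift of a nonzero element of $\fr n$. It is central, by the proof of Proposition \ref{prop:end}. Otherwise $\fr s$ is not compact, and we take $X\in\fr s\setminus0$ with $\ad X$ diagonalizable over $\R$. In both cases $a_t=\exp tX$ projects onto a closed subgroup of $G$ isomorphic to $\R$. Also $d\rho(X)$ is semisimple, so $\Omega(a_t)\asymp e^{\kappa t}$ for $t\ge0$ and some $\kappa$.

Let $\fr u^\pm$ be the sums of the positive and of the negative eigenspaces of $\ad X$, let $U^\pm=\exp\fr u^\pm$, and let $\tl M$ be the centralizer of $X$ in $\tl G$. (For central $X$, the groups $U^\pm$ are trivial.) Multiplication maps $U^-\times\tl M\times U^+$ diffeomorphically onto an open set, the big Bruhat cell. In these coordinates Haar measure has density $|\det\Ad(m)|_{\fr u^+}|$, which equals $e^{\gamma t}$ at $m=a_t$ for some $\gamma\ge0$.

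Let $\Phi_0$ be a bounded continuous function on $\tl M$, invariant under the $a_t$, with $\Phi_0(1)=1$. Put $\Phi(u^-mu^+)=\Phi_0(m)$. Let $U^\pm_\delta$ and $M_\delta$ denote the balls of radius $\delta$ about $1$ in $U^\pm$ and $\tl M$. For $k\ge1$ define subsets of $G$ as the images of
\begin{align*}
E_k&=U^-_\delta M_\delta\{a_t\,;\,|t-k|\le1\}U^+_\delta,\\
E_k'&=U^-_{C\delta}M_{C\delta}\{a_t\,;\,|t-k|\le2\}U^+_{C\delta}.
\end{align*}

For small $\delta$ we have $U^+_\delta U^-_\delta\subseteq U^-_{2\delta}M_{2\delta}U^+_{2\delta}$. For $t\ge0$, conjugation by $a_t$ contracts $U^-$, and conjugation by $a_{-t}$ contracts $U^+$. It follows that $E_kE_l\subseteq E'_{k+l}$, with $C$ independent of $k$, $l$ and $\delta$. For $\delta$ small enough we also get
\[
\re\big(\Phi(x)\Phi(y)\overline{\Phi(xy)}\big)\ge1/2,\qquad x\in E_k,\ y\in E_l.
\]
Fix such a $\delta$. The sets $E_k'$ have bounded overlap, $|E_k|\asymp|E_k'|\asymp e^{\gamma k}$, and $\Omega\asymp e^{\kappa k}$ on $E_k'$.

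Let $c=\gamma/p+\kappa(1/p-1/2)$, and put
\[
f_1=f_2=\Phi\sum_{k=1}^Te^{-ck}1_{E_k},\qquad f_3^*=\Phi\sum_{k=2}^{2T}e^{(c-\gamma)k}1_{E_k'}.
\]
Each pair $(k,l)$ contributes $\gtrsim1$ to $\re\Lambda$, and no term contributes negatively. So $\re\Lambda\gtrsim T^2$. By the choice of $c$,
\[
\nm{f_1\Omega^{1/p-1/2}}p\lesssim T^{1/p},\qquad\nm{f_3\Omega^{1/p'-1/2}}{p'}\lesssim T^{1/p'}.
\]
Hence \eqref{weighted} would give $T^2\lesssim T^{1+1/p}$, which is false for large $T$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a noncompact connected unimodular Lie group satisfying \eqref{hyp}, let $\sigma$ be a multiplier, and let $p_0,p_1,p_2\in(0,\infty]$. Then \eqref{main} holds if and only if \eqref{three} and \eqref{young} hold, together with the following condition.
\begin{enumerate}
\item For Weyl type: nothing more.
\item For Kunze--Stein type: \eqref{young} is an equality, or at most one of the inequalities \eqref{three} is an equality.
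\item For Young type: \eqref{young} is an equality.
\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:suff} and Young's inequality. Conditions \eqref{three} and \eqref{young} are necessary by Lemma \ref{lem:elem}, and this proves (1). By Lemma \ref{lem:contract},
\[
\sfR(\tl G)\subseteq\sfR(\tl G_s,\rho_s).
\]

Suppose $\tl G$ is of Kunze--Stein type. By Proposition \ref{prop:end}, Lemma \ref{lem:edge} applies to the last system. Since $\sfR(\tl G)$ is invariant under permutations, it does not meet $\sfE$. This proves (2).

Suppose $\tl G$ is of Young type. It suffices to find a subgroup $D$ of $\tl G_s$ as in Lemma \ref{lem:flat}. If case (a) occurs for $G_s$, we take the exponential of the invariant complement, on which $\rho_s$ is trivial. So assume that $[\fr g_s,\fr b_s]=0$.

If the system is elliptic, there is an $X\in\fr n\setminus0$ such that $d\rho_s(X)$ is semisimple with imaginary spectrum. A lift of $X$ is central, and we let $D$ be its one-parameter group.

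Otherwise $G_s/\Rad G_s\simeq G/\Rad G$ has infinite center. This center is discrete and finitely generated, so it contains an element of infinite order. The analytic subgroup $S\subseteq\tl G_s$ with Lie algebra $\fr s$ covers $G_s/\Rad G_s$, so this element lifts to some $d$ in the center of $S$. Since $\fr s$ centralizes the radical, $d$ is central in $\tl G_s$. A linear connected semisimple group has finite center, so $\rho_s(d)$ has finite order. We let $D$ be the group generated by $d$.
\end{proof}

\begin{cor}
Let $G$ be as in Theorem \ref{thm:main} and let $1<p<\infty$. Then $L^p(G)$ is an algebra under $*_\sigma$ if and only if $p\le2$ and $\tl G$ is of Weyl type. If $G$ is solvable and simply connected, then Weyl type means that one, or equivalently each, of the forms $b_\xi$ is symplectic.
\end{cor}

\begin{proof}
The first claim is the case $p_0=p_1=p_2=p$ of Theorem \ref{thm:main}. For the second, note that the forms $b_\xi$ are closed and differ by exact forms. On a unimodular Lie algebra, exact forms of top degree vanish. So the top exterior power of $b_\xi$ does not depend on $\xi$.
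\end{proof}

\section{A connected group with an intermediate range}\label{sec:ex}

\begin{thm}\label{thm:example}
Let $1<p_*<2$. There is a connected, unimodular, second countable locally compact group $G$, which is an extension of $\R^2$ by a compact group, and a multiplier $\sigma$ with the following property. For $1\le p\le\infty$, the space $L^p(G)$ is an algebra under $*_\sigma$ if and only if $p\le p_*$.
\end{thm}

We need a fact on $SU(d)$. Fix $m\ge1$, and let $\varpi_i$ be the fundamental weights. Call the irreducible representation with highest weight $\sum n_i\varpi_i$ \emph{low} if $n_i<m$ for all $i$, and $n_i=0$ for $m\le i\le d-m$. Let $P$ be the orthogonal projection of $L^2(SU(d))$ onto the span of the coefficients of the low representations. Haar measures on compact groups have mass one.

\begin{lemma}\label{lem:su}
Let $1<r\le2$. With constants independent of $d$, we have $\nm{Pu}2\lesssim\nm ur$, and every representation that is not low has dimension $\gtrsim d^m$.
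\end{lemma}

\begin{proof}
For the Hilbert--Schmidt metric, $SU(d)$ has Ricci curvature $d/2$. By the Bakry--\'Emery theorem \cite[Chapter 5]{BGL}, the heat semigroup $e^{t\Delta}$ is a contraction from $L^2$ to $L^{r'}$ when $e^{dt}=r'-1$. The eigenvalues of $-\Delta$ on the low representations are at most $C_md$. Hence $\nm{Pu}{r'}\le(r'-1)^{C_m}\nm u2$, and the first claim follows by duality.

Weyl's dimension formula is increasing in each $n_i$. It gives $\binom di$ for $\varpi_i$, and at least $\binom{m+\max(i,d-i)}m$ for $m\varpi_i$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
\emph{The group.} Choose integers $d_k$ and $a_k$, $k\ge1$, inductively, and put $N_k=d_k^{p_*'/2}/\log d_k$. Since $p_*'>2$, we can arrange that
\[
\log d_k\ge2^k,\qquad3d_1\cdots d_k\le N_k,
\]
and that the intervals $a_k/d_k+[1/N_k,2/N_k]$ are nested. Let $\alpha$ be their common point.

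Let $C=\prod_kSU(d_k)$, with central element $\zeta=(e^{-2\pi ia_k/d_k})_k$. Let $\mathbf H=\R^2\times\R$ be the Heisenberg group. We take
\[
G=(\mathbf H\times C)/\langle\gamma\rangle,\qquad\gamma=((0,1),\zeta^{-1}).
\]
The twist is the one whose functions are the $f$ on $\mathbf H\times C$ with $f(x\gamma)=e^{-2\pi i\alpha}f(x)$.

For an irreducible representation $\tau$ of $C$, let $\tau(\zeta)=e^{2\pi i\theta_\tau}$. The function $\int_Cf(\,\cdot\,,c)\tau(c)\,dc$ on $\mathbf H$ has a Fourier series in the central variable, with frequencies $h\in\alpha+\theta_\tau+\Z$. At frequency $h$, convolution is a matrix-valued twisted convolution on $\R^2$. By Moyal's identity it has norm $\lesssim|h|^{-1/2}$ on $L^2$.

Say that $\tau$ has level $k$ if $k$ is the last index for which its factor $\tau_k$ is nontrivial. The trivial representation has level $0$. If the level is at most $k$, then $\theta_\tau\in(d_1\cdots d_k)^{-1}\Z$, so $|h|\ge1/N_k$. Suppose $f$ and $g$ involve only representations of level $k\ge1$ and of dimension at least $D$. Then the Peter--Weyl theorem gives
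\begin{equation}\label{level}
\nm{f*g}2\lesssim(N_k/D)^{1/2}\nm f2\nm g2.
\end{equation}

\emph{The exponent $p=p_*$.} Let $Q_k$ be the projection onto level $k$. It is a difference of two averages over subgroups of $C$, so it has norm at most $2$ on the spaces below. Also $Q_k(f*g)=Q_kf*Q_kg$. Level $0$ is harmless, since $\alpha\notin\Z$. For $k\ge1$, interpolation between $L^1$ and \eqref{level} gives
\begin{equation}\label{crude}
\nm{Q_k(f*g)}r\lesssim N_k^{1/r'}\nm fr\nm gr,\qquad1\le r\le2.
\end{equation}
Fix $r\in(1,p)$, write $1/p=(1-\theta)/r+\theta/2$, and take $m\ge1/\theta$. Let $P_k$ be the projection of Lemma \ref{lem:su}, acting in the variable $c_k\in SU(d_k)$. It is uniformly bounded on $L^r$.

The bilinear map $(1-P_k)Q_k(f*g)$ has norm $\lesssim N_k^{1/r'}$ on $L^r$, by \eqref{crude}. It has norm $\lesssim N_k^{1/2}d_k^{-m/2}$ on $L^2$, by \eqref{level} and Lemma \ref{lem:su}. So its norm on $L^p$ is $\lesssim N_k^{1/p'}d_k^{-1/2}$.

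For the low part, let $\nm\cdot{p,2}$ be the $L^2$ norm in $c_k$ followed by the $L^p$ norm in the other variables. Nontrivial representations of $SU(d)$ have dimension at least $d$. Hence $\nm{u*v}2\le d^{-1/2}\nm u2\nm v2$ for functions of mean zero on $SU(d)$. Therefore
\[
\nm{Q_k(f*g)}{q,2}\lesssim N_k^{1/q'}d_k^{-1/2}\nm f{q,2}\nm g{q,2}
\]
holds for $q=1$. It holds for $q=2$ by \eqref{level}, and then for $q=p$ by interpolation. Apply this to $P_kf$ and $P_kg$. By Lemma \ref{lem:su},
\[
\nm{P_kQ_k(f*g)}p\le\nm{Q_k(P_kf*P_kg)}{p,2}\lesssim N_k^{1/p'}d_k^{-1/2}\nm fp\nm gp.
\]

Since $N_k^{1/p'}d_k^{-1/2}=(\log d_k)^{-1/p'}$ is summable, $L^{p_*}$ is an algebra. By interpolation with $L^1$, so is $L^p$ for $1\le p\le p_*$.

\emph{The exponents $p>p_*$.} By interpolation we may assume $p\le2$. Let $h=\alpha-a_k/d_k\asymp1/N_k$. Let $F_k$ be the Gaussian idempotent on $\mathbf H$ at frequency $h$, for which $\nm{F_k}p\asymp h^{1/p'}$. Then
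\[
f_k(x,c)=F_k(x)\,d_k\,\overline{(c_k)_{11}}
\]
is a nonzero idempotent on $\tl G$, and
\[
\nm{f_k}p\lesssim N_k^{-1/p'}d_k^{1/2}\to0.
\]
In a normed algebra, the norms of the nonzero idempotents are bounded below. So $L^p$ is not an algebra.
\end{proof}

\end{document}
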